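# Combining samplings by duplicating points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodirsky and Greiner proved that equality-matching samplings of two theories without pp-algebraicity can be combined into such a sampling for their union. We give a short proof. We modify their product construction so that points sharing a coordinate are duplicates of each other for the corresponding signature. The absence of pp-algebraicity directly allows a point to be duplicated in a model. This replaces the iterative repair of assignments at the centre of the original proof.

## 1. The theorem

Signatures are finite and relational. Models are nonempty, as usual. Algorithms represent finite structures by listing their elements and relations.

An *$n$-constraint* is a conjunction of atomic formulas and disequalities with at most $n$ variables. An *equality-matching sampling* for a theory $T$ is a sequence $(L_n)$ of finite sets of finite structures with the following property: an $n$-constraint is satisfiable in some model of $T$ if and only if it is satisfiable in some member of $L_n$. We write $|L_n|=\sum_{B\in L_n}|B|$.

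A structure has *no pp-algebraicity* if the solution set of every primitive positive formula $\theta(v)$ with parameters $a_1,\dots,a_m$, where $m\ge 0$, is either infinite or contained in $\{a_1,\dots,a_m\}$. We use only the quantifier-free case:

> $(*)$ If a conjunction $\theta(v)$ of atomic formulas has a solution that is not one of its parameters, then it has infinitely many solutions.

Taking $\theta$ to be $v=v$ shows that a model without pp-algebraicity is infinite.

**Theorem** (Bodirsky and Greiner [1, Theorem 3.8]). *Let $T_1,T_2$ be theories with disjoint finite relational signatures $\tau_1,\tau_2$, all of whose models have no pp-algebraicity. Let $(O_n)$ and $(P_n)$ be equality-matching samplings for $T_1$ and $T_2$. Then $T_1\cup T_2$ has an equality-matching sampling $(L_n)$ with*
$$|L_n|=|O_n|\cdot|P_n|\qquad\text{for all } n.$$
*If $(O_n)$ and $(P_n)$ are computable in polynomial time, then so is $(L_n)$.*

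## 2. Previous work and what is new

The simplest previous proof I know is the one in [1]; I have not been able to search the later literature. It defines a structure on the Cartesian product of two samples. Its main task is to turn a solution in this product into a solution in a model. The obstacle is that distinct points of the product may share a coordinate.

The proof in [1] removes these collisions iteratively. After reducing to an injective assignment, it selects a maximal set of colliding variables and decomposes the formula around that set. It then passes to a model, separates the variables there, and returns to a possibly different sample to obtain a new product solution with fewer collisions. This is repeated in both coordinates before a final passage to models.

**What is new is a product for which no repair is needed.** In [1], whether a tuple belongs to a $\tau_i$-relation depends on collisions in both coordinates. We test only coordinate $i$. Points with the same $i$-th coordinate then become interchangeable for $\tau_i$, so we can delete one of them and put it back by a single application of $(*)$. As a result:

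- There is no decomposition of formulas around collision classes and no sequence of intermediate product solutions.
- Each input sampling is used once in each direction, with no alternation between samples and models.
- The only induction extends an injective map by one point, inside a fixed model, without changing earlier values.

The only external result used is the downward Löwenheim–Skolem theorem: in a countable signature, every finite subset of an infinite structure lies in a countably infinite elementary substructure.

**Credit.** The Cartesian domain and the pairing of maps in part (a) below come from [1]. Superposing two models on a common domain is the standard argument behind the Nelson–Oppen method [2, 3], and is also used in [1]. Duplicating points is the familiar blow-up operation of graph theory. A related connection between duplication and trivial definable closure appears in the work of Ackerman, Freer and Patel [4].

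## 3. The proof

### Restating the definition

Let $X$ be a finite subset of a structure. A *fact on $X$* is a true statement $R(t)$, where $R$ is a relation symbol and all entries of $t$ lie in $X$. A *copy* of $X$ in a structure $A$ is an injective map $X\to A$ that preserves all facts on $X$. It need not preserve negated relations. A *$\tau_i$-copy* is an injective map that preserves the $\tau_i$-facts.

A sequence $(L_n)$ of finite sets of finite structures is an equality-matching sampling for $T$ if and only if, for all $n$:

**(a)** every set of at most $n$ points in a model of $T$ has a copy in a member of $L_n$;

**(b)** every set of at most $n$ points in a member of $L_n$ has a copy in a model of $T$.

To see that these conditions are necessary, regard the points of $X$ as variables. The facts on $X$ and the disequalities between its distinct points form an $|X|$-constraint. It is satisfied by $X$ itself, and its solutions are exactly the copies of $X$. The conditions are sufficient because a solution of an $n$-constraint takes at most $n$ values, and composing it with a copy of its set of values gives another solution.

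### The grid

Let $B_1$ be a finite $\tau_1$-structure and $B_2$ a finite $\tau_2$-structure. The *grid* $B_1\boxtimes B_2$ has domain $B_1\times B_2$, with projections $\pi_1,\pi_2$. For $R\in\tau_i$, define
$$
R(t)\text{ holds}\iff B_i\models R(\pi_i(t))\ \text{ and }\ \pi_i\text{ is injective on the set of entries of }t. \tag{1}
$$
Suppose that $x\ne y$ and $\pi_i(x)=\pi_i(y)$. The following is immediate from (1):

> $(**)$ A $\tau_i$-fact containing $y$ does not contain $x$, and it remains a fact when every occurrence of $y$ is replaced by $x$.

**Lemma.** *Let $X\subseteq B_1\boxtimes B_2$, and let $A$ be a $\tau_i$-structure with no pp-algebraicity. If $\pi_i(X)\subseteq B_i$ has a copy in $A$, then $X$ has a $\tau_i$-copy in $A$.*

*Proof.* We use induction on $|X|$. If $\pi_i$ is injective on $X$, compose it with the given copy. Otherwise, choose distinct $x,y\in X$ with $\pi_i(x)=\pi_i(y)$. The set $X\setminus\{y\}$ has the same projection as $X$, so by induction it has a $\tau_i$-copy $f$ in $A$.

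Take the conjunction of the $\tau_i$-facts on $X$ that contain $y$. Replace $y$ by a variable $v$ and every other point $z$ by the parameter $f(z)$. Call the result $\theta(v)$, taking $v=v$ if there are no such facts. By $(**)$, and because $f$ is a $\tau_i$-copy, $f(x)$ satisfies $\theta$ and is not one of its parameters. By $(*)$, $\theta$ has a solution outside the finite image of $f$. Extend $f$ by sending $y$ to this solution. ∎

### Proof of the theorem

Put
$$L_n=\{B_1\boxtimes B_2 : B_1\in O_n,\ B_2\in P_n\}.$$
We verify (a) and (b) for $T_1\cup T_2$.

**(a)** Let $X$ be a set of at most $n$ points in a model of $T_1\cup T_2$. By (a) for the given samplings, there are $\tau_i$-copies $f_i\colon X\to B_i$ with $B_1\in O_n$ and $B_2\in P_n$. The map $x\mapsto(f_1(x),f_2(x))$ is injective, and both projections are injective on its image. By (1), it is a copy of $X$ in $B_1\boxtimes B_2$.

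**(b)** Let $X$ be a set of at most $n$ points in $B_1\boxtimes B_2$, where $B_1\in O_n$ and $B_2\in P_n$. By (b) for the given samplings, $\pi_i(X)$ has a copy in a model $A_i$ of $T_i$, for $i=1,2$. The lemma gives $\tau_i$-copies $f_i\colon X\to A_i$.

Both models are infinite, so by Löwenheim–Skolem we may take them countably infinite. Rename their elements so that both have domain $X\sqcup\mathbb N$ and both $f_i$ are the inclusion. Since the signatures are disjoint, we can put the relations of both models on this common domain. The result is a model of $T_1\cup T_2$ in which the inclusion is a copy of $X$.

**Size.** A nonempty grid determines its factors, since fixing one coordinate recovers the other factor. Empty grids contribute nothing to the size. Hence
$$|L_n|=\sum_{B_1\in O_n}\sum_{B_2\in P_n}|B_1|\,|B_2|=|O_n|\cdot|P_n|.$$

**Time.** If $O_n$ and $P_n$ are computed in polynomial time, there are polynomially many grids, each with polynomially many points. The signatures are fixed, so testing (1) on all tuples takes polynomial time. ∎

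## 4. Remarks

These remarks are not needed for the theorem.

1. **The original samples are covered too.** The product in [1] is obtained from our grid by deleting each fact on whose entries some projection is not injective. Deleting facts preserves (b), and the copies constructed in (a) use no deleted fact. So our proof also shows that the original construction is correct.

   The deletion does, however, destroy $(**)$. For two copies of the order $1<2$, the product in [1] satisfies $(1,1)<_1(2,2)$ but not $(1,2)<_1(2,2)$. This is why the structure with more facts is easier to handle.

2. **The proof gives more than (b).** It uses only $|\pi_1(X)|,|\pi_2(X)|\le n$, so it applies to subgrids with up to $n^2$ points. Likewise, if each $B_i$ has a copy in a model of $T_i$, the same argument gives a copy of the entire grid in a model of $T_1\cup T_2$. This is the general form of the property obtained by inspection in [1, Example 4.7].
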